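\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Coag}{Coag}
\DeclareMathOperator{\Law}{Law}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ccE}{\mathscr{E}}
\newcommand{\un}{\mathbf{1}}

\title{A pathwise lookdown representation for every flow of bridges}
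\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every non-trivial stochastic flow of bridges determines a lookdown representation of itself, pathwise, in a stationary way and with no additional randomness. Labb\'e obtained this for the $\Lambda$ flows that admit an infinite sequence of Eves. Here nothing is assumed: the flow may have dust, simultaneous multiple mergers or simultaneous extinctions. We also identify the role of the Eves. The representation is unique if and only if they exist. For flows without extinction, they are also necessary and sufficient for a representation that depends only on the future of the flow.

\smallskip\noindent
\textbf{Keywords:} Flow of bridges; Lookdown process; Flow of partitions; Exchangeable coalescent; Eves.
\textbf{MSC:} 60J25; 60G09; 92D25.
\end{abstract}

\section{Introduction}

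The exchangeable coalescents, classified by Schweinsberg~\cite{Sch}, describe the genealogies of infinite neutral populations. They include the $\Lambda$-coalescents of Pitman~\cite{Pit} and Sagitov~\cite{Sag}. There are two classical ways to build such a population forward in time together with its genealogy. In the lookdown representation of Donnelly and Kurtz~\cite{DK}, extended to simultaneous multiple mergers by Birkner et al.~\cite{BBMST}, individuals occupy ranked levels $1,2,\ldots$ In the flow of bridges of Bertoin and Le Gall~\cite{BLG}, they are the points of $[0,1]$ and no ranking is given.

Labb\'e~\cite{Lab} showed that, in the $\Lambda$ case, the first object can be read off the second, provided that the population has an infinite sequence of Eves. The Eves supply the missing ranking. He also showed that they do not exist for many measures $\Lambda$. The purpose of this paper is to carry out the construction for every flow of bridges, and to determine what the Eves are needed for.

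\subsection{Flows of bridges and their lookdown representations}

Let $\ell$ be Lebesgue measure on $[0,1]$. By a \emph{uniform sequence} we mean a sequence of i.i.d.\ variables with law $\ell$. A \emph{bridge} is the distribution function $b$ of a random measure
\[ \Big(1-\sum_i p_i\Big)\ell+\sum_i p_i\,\delta_{U_i}, \]
where the masses $p_1\geq p_2\geq\ldots\geq 0$ are random with sum at most $1$, and $(U_i)$ is an independent uniform sequence. The \emph{ancestor} of $v\in(0,1]$ is $b^{-1}(v):=\inf\{x:b(x)\geq v\}$. Given a finite or infinite list $v=(v(j))_j$, let $\rA(b,v)$ be the list of the distinct values of $b^{-1}(v(j))$, in order of first appearance. Let $\pi(b,v)$ be the partition of the indices $j$ according to these values.

A \emph{flow of bridges} is a family of bridges $\rF=(\rF_{s,t})_{s\leq t}$, indexed by real times, with the following properties. For $r\leq s\leq t$ we have $\rF_{r,t}=\rF_{s,t}\circ\rF_{r,s}$ a.s. The increments are stationary and independent. Finally $\rF_{s,s}=\mathrm{Id}$, and $\rF_{0,t}\to\mathrm{Id}$ in probability as $t\downarrow0$. We write $\rho_{s,t}$ for the measure with distribution function $\rF_{s,t}$. Time runs forward, as in~\cite{Lab}.

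If $V$ is an independent uniform sequence, then $(\pi(\rF_{-t,0},V),t\geq0)$ is an exchangeable coalescent. This is a bijection between the laws of flows and the laws of exchangeable coalescents~\cite[Theorem 1]{BLG}. The latter are parametrised by their \emph{characteristics} $(c,\nu)$, see~\cite{Sch} or~\cite[Chapter 4]{Ber}. Each pair of blocks merges at rate $c\geq0$, and coagulation by a paintbox with masses $p\neq0$ occurs at rate $\nu(dp)$, where $\int\sum_ip_i^2\,\nu(dp)<\infty$. The $\Lambda$ flows are those for which $\nu$ is carried by $\{p_2=0\}$. For them, $(\rho_{s,s+t},t\geq0)$ is the $\Lambda$-Fleming-Viot process. We always exclude the trivial flow $\rF_{s,t}\equiv\mathrm{Id}$, which carries no randomness.

The blocks $\pi(1),\pi(2),\ldots$ of a partition of $\bbN$ are listed by increasing least element, and $|\pi(i)|$ is the asymptotic frequency of $\pi(i)$. The $i$-th block of $\Coag(\pi,\pi')$ is $\bigcup_{j\in\pi'(i)}\pi(j)$. A \emph{flow of partitions associated with} $\rF$ is a family $(\Pi_{s,t})_{s\leq t}$ with independent increments, such that $\Pi_{r,t}=\Coag(\Pi_{s,t},\Pi_{r,s})$ a.s.\ and $\Pi_{s,t}$ has the law of $\pi(\rF_{s,t},V)$. These flows were introduced by Labb\'e~\cite{Lab} and Foucart~\cite{Fou}. They encode the reproduction events of the lookdown process: $\Pi_{s,t}(i)$ is the set of levels at time $t$ that descend from level $i$ at time $s$. If the types at time $s$ form an independent uniform sequence $\xi$, then the empirical measure of the types at time $t$ is
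\[ \ccE_{s,t}(\Pi,\xi):=\sum_i|\Pi_{s,t}(i)|\,\delta_{\xi(i)}+\Big(1-\sum_i|\Pi_{s,t}(i)|\Big)\ell. \]

In the next definition, $\chi_s(i)$ is the individual of the flow of bridges that is put at level $i$ at time $s$.

\begin{definition}\label{DefRep}
Let $\chi=(\chi_s)_{s\in\bbR}$ be a family of random sequences in $[0,1]$, and set $\Pi_{s,t}:=\pi(\rF_{s,t},\chi_t)$. We call $\chi$ a \emph{lookdown representation} of $\rF$ if:
\begin{itemize}
\item[(L1)] for all $s\leq t$, a.s.\ $\rA(\rF_{s,t},\chi_t)$ is an initial segment of $\chi_s$, that is, $\rF_{s,t}^{-1}(\chi_t(j))=\chi_s(i)$ whenever $j\in\Pi_{s,t}(i)$;
\item[(L2)] $\Pi$ is a flow of partitions associated with $\rF$;
\item[(L3)] for all $s$, $\chi_s$ is a uniform sequence independent of $(\Pi_{r,t})_{s\leq r\leq t}$;
\item[(L4)] for all $s\leq t$, a.s.\ $\rho_{s,t}=\ccE_{s,t}(\Pi,\chi_s)$.
\end{itemize}
It is \emph{pathwise} if every $\chi_s$ is a.s.\ a measurable function of $\rF$. It is \emph{stationary} if the law of $(\rF_{s+h,t+h},\chi_{s+h})_{s\leq t}$ does not depend on $h$.
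\end{definition}

\subsection{The Eves}

\begin{definition}\label{DefEves}
The flow $\rF$ \emph{admits an infinite sequence of Eves} if a.s.\ there are distinct points $\rme^1,\rme^2,\ldots$ with the following property. For every $i$, setting $D_i:=[0,1]\setminus\{\rme^1,\ldots,\rme^{i-1}\}$ and $\zeta_i:=\sup\{t\in\bbQ_+:\rho_{0,t}(D_i)>0\}$,
\[ \frac{\rho_{0,t}(\{\rme^i\})}{\rho_{0,t}(D_i)}\longrightarrow1\qquad\text{as }t\uparrow\zeta_i,\ t<\zeta_i,\ t\in\bbQ. \]
The Eves of $(\rho_{s,s+t},t\geq0)$ are denoted by $\rme_s=(\rme_s^i)_{i\geq1}$.
\end{definition}

The Eves are unique and measurable, because $\rme^i$ is the limit of the means of $\rho_{0,t}(\cdot\,|\,D_i)$. Definition~\ref{DefEves} merges the two cases of~\cite[Definition 1.4]{Lab}. When all the $\zeta_i$ are infinite it is the first case. In the second case the atoms die one at a time, so the ratio equals $1$ just before $\zeta_i$.

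The main result of~\cite{Lab} (Theorems 1.14 and 1.15, with Section 5.1) can now be stated. \emph{If a $\Lambda$ flow admits an infinite sequence of Eves in the sense of that paper, then $(\rme_s)_{s\in\bbR}$ is a stationary pathwise lookdown representation, and it is the only representation.} The hypothesis is verified there for the Bolthausen-Sznitman flow, and for a regularly varying class that includes the Kingman flow $\nu=0$~\cite[Proposition 1.9 and Theorem 1.6]{Lab}. It fails whenever $\Lambda$ is carried by $(0,1)$ and $\int x^{-1}\log(1/x)\,\Lambda(dx)<\infty$~\cite[Theorem 1.11]{Lab}, for instance for all Beta$(2-\alpha,\alpha)$ measures with $\alpha<1$.

An analogue for flows of branching processes, again under an Eve property, is given in~\cite{Lab2}. Gufler~\cite[Section 12]{Guf} showed that flows of bridges and lookdown models give tree-valued processes with the same law. For finite populations, Foxall and Labossi\`ere~\cite{FL} showed that the lookdown ranks families in size-biased order, and studied when this order can be identified from the genealogy. Sections~\ref{SecRef} and~\ref{SecEves} below follow the same point of view.

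\subsection{The unification without Eves}

Our main result removes both the hypothesis on the Eves and the restriction to $\Lambda$ flows.

\begin{theorem}\label{ThMain}
Every non-trivial flow of bridges has a stationary pathwise lookdown representation.
\end{theorem}

For a $\Lambda$ flow, both sides of (L4) have versions that are c\`adl\`ag in $t$, see~\cite[Subsection 2.3]{Lab}. Hence for every $s$, almost surely,
\[ (\ccE_{s,s+t}(\Pi,\chi_s),t\geq0)=(\rho_{s,s+t},t\geq0). \]
This is the decomposition of~\cite[Theorem 1.15]{Lab}, now for every $\Lambda\neq0$. For the uniqueness part of that theorem, on the other hand, the Eves are necessary as well as sufficient.

\begin{theorem}\label{ThUnique}
Let $\rF$ be a non-trivial flow of bridges.
\begin{itemize}
\item[(i)] Suppose that $\rF$ admits an infinite sequence of Eves. Then $(\rme_s)_{s\in\bbR}$ is a lookdown representation. Let $\Pi'$ be any flow of partitions associated with $\rF$, and let $\chi'_s$, $s\in\bbR$, be random sequences of distinct points such that $(\Pi',\chi')$ satisfies \textup{(L4)}. Then for all $s\leq t$, a.s.\ $\chi'_s=\rme_s$ and $\Pi'_{s,t}=\pi(\rF_{s,t},\rme_t)$.
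\item[(ii)] Otherwise $\rF$ has infinitely many stationary pathwise lookdown representations, any two of which differ at time $0$ with positive probability.
\end{itemize}
\end{theorem}

The Eves at time $s$ depend only on the flow after time $s$, whereas our construction also uses the past. In general this cannot be avoided. We say that $\rF$ is \emph{without extinction} if every $\rho_{s,t}$ a.s.\ has infinite support. This covers all the $\Lambda$ flows with $\Lambda(\{1\})=0$ that do not come down from infinity.

\begin{theorem}\label{ThFuture}
A non-trivial flow without extinction admits an infinite sequence of Eves if and only if there are $h\geq0$ and a lookdown representation $\chi$ such that every $\chi_t$ is a function of $(\rF_{r,s})_{t-h\leq r\leq s}$.
\end{theorem}

Let us explain the proof of Theorem~\ref{ThMain}. With extra randomness one can always rank the individuals, by sampling the population at later and later times. We call this the reference coupling. To get a pathwise construction, the extra randomness must be taken from $\rF$ itself, and (L3) must survive at every time $s$. We cut time into i.i.d.\ epochs and find in the $k$-th epoch a uniform variable $Y_k$ on the circle $\bbT:=\bbR/\bbZ$. It records the positions of some individuals among their siblings. It is independent of the bridge across the epoch, and also of the genealogy from that epoch on. We then use $R_k:=Y_{k+1}-Y_k$ as the extra randomness. Seen from any given time, an earlier $R_k$ is fresh because of $Y_k$, and a later one is fresh because of $Y_{k+1}$. This masking is the principle of the one-time pad~\cite{Sha}, and the differences $Y_{k+1}-Y_k$ are the basic example in the theory of Tsirelson's equation~\cite{YY}. The ranking is computed from the $R_k$ by a form of coupling from the past~\cite{PW}.

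\paragraph{Organisation of the paper.}
Section~\ref{SecRef} constructs the reference coupling. Section~\ref{SecEves} relates it to the Eves and proves Theorems~\ref{ThUnique}(i) and~\ref{ThFuture}. Section~\ref{SecEpochs} introduces the epochs and the variables $Y_k$. Theorems~\ref{ThMain} and~\ref{ThUnique}(ii) are proved in Section~\ref{SecUnif}. A measurability lemma is left to Section~\ref{SecApp}. Throughout, ``is a function of'' means ``is a.s.\ equal to a measurable function of'', and $\sigma$-fields are completed.

\section{The reference coupling}\label{SecRef}

\subsection{Lists of ancestors}

For lists $w,w'$ with distinct terms, let $w*w'$ be $w$ followed by the terms of $w'$ that are not in $w$. If $w$ is infinite, set $w*w':=w$. This operation is associative. We write $w[n]$ for the list of the first $n$ terms of $w$.

Let $K(b)\in\bbN\cup\{\infty\}$ be the number of points in the support of the measure $db$. If $V$ is a uniform sequence independent of $b$, then a.s.\ $\rA(b,V)$ has $K(b)$ terms, and it enumerates the support when $K(b)<\infty$. We use two results of Bertoin and Le Gall~\cite{BLG}. The first is that a composition of independent bridges is a bridge. The second is the following.

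\begin{lemma}[{\cite[Lemma 2]{BLG}}]\label{LemBLG}
Let $b$ be a bridge and let $V,V'$ be uniform sequences, all three independent. Then $\rA(b,V)*V'$ is a uniform sequence independent of $\pi(b,V)$.
\end{lemma}

Since $b^{-1}(v)\leq x$ is equivalent to $v\leq b(x)$, we have $(b'\circ b)^{-1}=b^{-1}\circ b'^{-1}$. Hence
\begin{equation}\label{EqComp}
\rA(b'\circ b,v)=\rA(b,\rA(b',v)).
\end{equation}
It follows that (L1) is \emph{transitive}: if it holds for $(r,s)$ and for $(s,t)$, then it holds for $(r,t)$, and $\Pi_{r,t}=\Coag(\Pi_{s,t},\Pi_{r,s})$.

\begin{lemma}\label{LemL4}
Fix $s\leq t$. Suppose that \textup{(L1)} holds for $(s,t)$, that $\chi_s$ and $\chi_t$ are uniform sequences, and that $\Pi_{s,t}$ is exchangeable and independent of $\chi_s$. Then \textup{(L4)} holds for $(s,t)$.
\end{lemma}
\begin{proof}
Set $\xi(j):=\rF^{-1}_{s,t}(\chi_t(j))$. Then $\xi(j)\leq x$ if and only if $\chi_t(j)\leq\rF_{s,t}(x)$. By the Glivenko-Cantelli theorem, $\xi$ has empirical measure $\rho_{s,t}$. This does not require $\chi_t$ to be independent of $\rF_{s,t}$. On the other hand $\xi(j)=\chi_s(i)$ for $j\in\Pi_{s,t}(i)$. By Kingman's paintbox theorem and the law of large numbers, $\xi$ has empirical measure $\ccE_{s,t}(\Pi,\chi_s)$.
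\end{proof}

\subsection{Construction and properties}

We shall need time sets other than $\bbR$. A \emph{chain} on a totally ordered set $S$ is a family of bridges $(\rF_{s,t})_{s\leq t\in S}$ with independent increments, such that $\rF_{s,s}=\mathrm{Id}$ and $\rF_{r,t}=\rF_{s,t}\circ\rF_{r,s}$ a.s. We write $\rF|_T$ for its restriction to $T\subset S$.

Let $T=\{t_0<\ldots<t_m\}$, and let $V_0,\ldots,V_m$ be independent uniform sequences, independent of $\rF$. Define
\begin{equation}\label{EqRec}
\chi_{t_m}:=V_m,\qquad \chi_{t_j}:=\rA(\rF_{t_j,t_{j+1}},\chi_{t_{j+1}})*V_j\quad(j<m).
\end{equation}
By Lemma~\ref{LemBLG}, each $\chi_{t_j}$ is a uniform sequence. It is independent of the bridges before $t_j$ and of $V_0,\ldots,V_{j-1}$. Moreover, a.s.
\begin{equation}\label{EqProbes}
\chi_{t_j}=\rA(\rF_{t_j,t_m},V_m)*\rA(\rF_{t_j,t_{m-1}},V_{m-1})*\cdots*V_j .
\end{equation}
This follows by backward induction from \eqref{EqComp} and the identity $\rA(b,w*w')=\rA(b,w)*\rA(b,w')$. That identity is clear for finite $w$. For infinite $w$ it holds as soon as $\rA(b,w)$ is infinite or exhausts the support of $db$, which is a.s.\ the case for $w=\chi_{t_{j+1}}$ and $b=\rF_{t_j,t_{j+1}}$.

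For $s\leq t$, let $\eta_{s,t}$ be what remains of $\chi_s$ when its first $K(\rF_{s,t})$ terms are removed. This list is empty if $K(\rF_{s,t})=\infty$. By (L1), which holds by construction and transitivity,
\begin{equation}\label{EqTail}
\chi_s=\rA(\rF_{s,t},\chi_t)*\eta_{s,t}.
\end{equation}

\begin{proposition}\label{PropRef}
The laws of $(\rF|_T,\chi|_T)$ are consistent as $T$ varies. They define a law for $(\rF,\chi)$ on $S$, called the \emph{reference coupling}, with the following properties.
\begin{itemize}
\item[(R1)] \textup{(L1)} and \textup{(L4)} hold. For $t_0<\ldots<t_m$, the variables $\chi_{t_0},\Pi_{t_0,t_1},\ldots,\Pi_{t_{m-1},t_m}$ are independent. Each $\chi_t$ is a uniform sequence, and $\Pi_{s,t}$ has the law of $\pi(\rF_{s,t},V)$.
\item[(R2)] For every $t$, the family $(\rF_{r,s},\eta_{r,t})_{r\leq s\leq t}$ is independent of $(\rF_{r,s},\chi_r)_{t\leq r\leq s}$.
\item[(R3)] Let $S$ be countable, $s\leq t$ and $n\geq1$. On the event where $\rA(\rF_{s,t},\chi_t[n])$ has $j$ terms,
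\[ \Law(\chi_s\,|\,\rF,\chi_t[n])=\Law(\chi_s\,|\,\rF,\chi_s[j]). \]
\end{itemize}
\end{proposition}
\begin{proof}
We first work on a fixed finite set $T$. Property (R1) follows from Lemma~\ref{LemBLG} by backward induction, together with Lemma~\ref{LemL4}.

For (R2), apply \eqref{EqProbes} to the times up to $t$, with $\chi_t$ in the role of $V_m$. When the first factor is finite, its set of terms is the support of $\rho_{r,t}$. So $\eta_{r,t}$ is a function of the bridges before $t$ and of the $V_j$ with $t_j<t$. This gives (R2).

For (R3), condition on $\rF|_T$. Read the variables $V_k(l)$ in the following order: all of $V_m$, then all of $V_{m-1}$, and so on. By \eqref{EqProbes}, $\chi_t$ and $\chi_s$ list their distinct ancestors at times $t$ and $s$. Stop at the variable $V_k(l)$ that produces $\chi_t(n)$. This is a stopping rule with countably many values, so the unread variables are i.i.d.\ uniform given those already read. The ancestors at time $s$ found so far form the list $w:=\rA(\rF_{s,t},\chi_t[n])$. Hence $\chi_s$ has the conditional law of
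\[ w*\rA(\rF_{s,t_k},V'_k)*\rA(\rF_{s,t_{k-1}},V'_{k-1})*\cdots, \]
with fresh sequences $V'_i$. For $i>k$ the sequence $V_i$ has been read entirely, so the support of $\rho_{s,t_i}$ is contained in $w$. Inserting the factors $\rA(\rF_{s,t_i},V'_i)$, $i>k$, after $w$ therefore changes nothing. Thus
\begin{equation}\label{EqMemory}
\text{given $\rF|_T$ and $\chi_t[n]$, the sequence $\chi_s$ has the law of $w*\chi'_s$,}
\end{equation}
where $\chi'_s$ has law $\Law(\chi_s\,|\,\rF|_T)$. Comparing with the case $(t,n)=(s,j)$ gives (R3) on $T$.

We turn to consistency. Formula \eqref{EqRec} describes a backward Markov chain, with transitions from $\chi_t$ to $(\rF_{s,t},\chi_s)$. Removing the first or the last point of $T$ is harmless. To remove an interior point $s$ with neighbours $r<t$, we must check that $(\chi_t,\rF_{r,t},\chi_r)$ has the law given by a single transition. By (R2), $(\rF_{r,t},\eta_{r,t})$ is independent of $\chi_t$. By (R1), $\chi_r$ is a uniform sequence independent of $\Pi_{r,t}$, and this partition has $K(\rF_{r,t})$ blocks. When it has $k<\infty$ blocks, (L4) shows that $\rF_{r,t}$ is a function of $\Pi_{r,t}$ and $\chi_r[k]$. So, given $\rF_{r,t}$ and $\chi_t$, the list $\eta_{r,t}$ is a uniform sequence whenever it is not empty. By \eqref{EqTail} this is the required law.

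Kolmogorov's theorem now gives a law on $S$. Properties (R1) and (R2) only involve finitely many times at once. Property (R3) passes to the limit $T\uparrow S$ by martingale convergence.
\end{proof}

For $S=\bbR$, the reference coupling is a stationary lookdown representation on an extension of the probability space.

\section{The Eves}\label{SecEves}

In this section $(\rF,\chi)$ is the reference coupling of a non-trivial flow.

\begin{proposition}\label{PropEves}
The flow admits an infinite sequence of Eves if and only if $\chi_0$ is a function of $\rF$. In that case $\chi_s=\rme_s$ a.s., for every $s$.
\end{proposition}
\begin{proof}
Fix $i\geq1$. Let $\cD:=\sigma(\chi_0[i-1])$, and let $D$ be the complement of the set of terms of $\chi_0[i-1]$. Then $\rho_{0,t}(D)>0$ if and only if $\Pi_{0,t}$ has at least $i$ blocks. The number of blocks is non-increasing in $t$, and $\Pi_{0,t'}\to\Pi_{0,t}$ in probability as $t'\downarrow t$. So a.s.\ the set of $t\in\bbQ_+$ with $\rho_{0,t}(D)>0$ is of the form $\bbQ\cap[0,\zeta)$, with $\zeta\in(0,\infty]$. For such $t$, put $m_t:=\rho_{0,t}(\cdot\,|\,D)$.

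Let $T\subset\bbQ_+$ be finite and contain $0$, and let $\tau_T$ be its largest element below $\zeta$. By \eqref{EqProbes} and \eqref{EqMemory},
\begin{equation}\label{EqPosterior}
\Law(\chi_0(i)\,|\,\rF|_T,\cD)=m_{\tau_T}.
\end{equation}
Let $T$ increase to $\bbQ_+$ along a sequence. Then $\tau_T\uparrow\zeta$. By martingale convergence, $m_{\tau_T}$ a.s.\ converges weakly to $\Law(\chi_0(i)\,|\,\rF|_{\bbQ_+},\cD)$.

Suppose that the Eves exist and that $\chi_0(j)=\rme^j_0$ for $j<i$. Then this limit is $\delta_{\rme_0^i}$, so $\chi_0(i)=\rme^i_0$. By induction $\chi_0=\rme_0$, and by stationarity $\chi_s=\rme_s$.

Conversely, suppose that $\chi_0$ is a function of $\rF$. By (R2) and the continuity in probability of $\rF$ (see \eqref{EqCont} below), it is a function of $\rF|_{\bbQ_+}$. So $m_{\tau_T}$ converges weakly to $\delta_{\chi_0(i)}$. The diffuse part of $m_{\tau_T}$ is a multiple of $\ell$, and therefore its mass tends to $0$. By \eqref{EqPosterior}, a.s.\ $\chi_0(i)$ is an atom of $\rho_{0,r}$ for some rational $r<\zeta$.

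Fix $r\in\bbQ_+$, and let $x$ be an atom of $\rho_{0,r}$, taken from a measurable enumeration. The bounded martingale
\[ \bbP\big(\chi_0(i)=x\,\big|\,\rF|_{\bbQ\cap[0,t]},\cD\big),\qquad t\in\bbQ\cap[r,\infty), \]
a.s.\ has left limits everywhere on $(r,\infty]$. By \eqref{EqPosterior} it equals $m_t(\{x\})$ on $\{t<\zeta\}$. Hence, on $\{r<\zeta\}$, $m_t(\{x\})$ has a limit as $t\uparrow\zeta$. Along the times $\tau_T$, formula \eqref{EqPosterior} identifies this limit as $\un_{\{\chi_0(i)=x\}}$. There are countably many pairs $(r,x)$, so a.s.\ $m_t(\{\chi_0(i)\})\to1$ as $t\uparrow\zeta$. Since $i$ is arbitrary, $\chi_0$ is a sequence of Eves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThUnique}(i)]
By Proposition~\ref{PropEves}, $(\rme_s)$ is a lookdown representation. Let $\Pi$ be its flow of partitions. By (L4), a.s.\ for every $i$,
\begin{equation}\label{EqDomin}
\frac{|\Pi_{s,s+t}(i)|}{1-\sum_{j<i}|\Pi_{s,s+t}(j)|}\longrightarrow1
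\end{equation}
as the rational $t$ increases to the supremum of the times at which the denominator is positive. Since $\Pi'$ has the same law as $\Pi$, it also satisfies \eqref{EqDomin}. By (L4) for $(\Pi',\chi')$, we have $|\Pi'_{s,s+t}(i)|=\rho_{s,s+t}(\{\chi'_s(i)\})$. So $\chi'_s$ is a sequence of Eves, and $\chi'_s=\rme_s$. In particular $\Pi$ and $\Pi'$ have the same block frequencies.

Fix $s<t$ and $i$, and suppose that $I:=\Pi_{s,t}(i)$ and $I':=\Pi'_{s,t}(i)$ differ. Let $n$ be the least integer that lies in only one of them, say in $I$. For $r\in t+\bbQ_+$, set $f_j:=|\Pi_{t,r}(j)|=|\Pi'_{t,r}(j)|$. The cocycle property gives
\[ \sum_{j\in I,\,j<n}f_j+f_n\ \leq\ |\Pi_{s,r}(i)|\ =\ |\Pi'_{s,r}(i)|\ \leq\ \sum_{j\in I,\,j<n}f_j+1-\sum_{j\leq n}f_j. \]
Hence $2f_n\leq1-\sum_{j<n}f_j$ for all such $r$. This contradicts \eqref{EqDomin} for the flow started at time $t$.
\end{proof}

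\begin{proof}[Proof of Theorem~\ref{ThFuture}]
If the Eves exist, take $\chi=\rme$ and $h=0$. Conversely, let $\chi'$ be a representation as in the statement. There is no extinction, so by (L2) every partition $\pi(\rF_{s,t},\chi'_t)$ has infinitely many blocks. Then (L1) gives $\chi'_s=\rA(\rF_{s,t},\chi'_t)$. Taking $t=s+h$ shows that $\chi'_s$ is a function of the flow after time $s$. It is therefore a uniform sequence independent of the flow before time $s$. So $(\rF,\chi')$ has the law given by \eqref{EqRec} on every finite set of times, and it is the reference coupling. Since $\chi'_0$ is a function of $\rF$, Proposition~\ref{PropEves} applies.
\end{proof}

If $\nu=0$, then $\rF$ is a Kingman flow and the Eves exist by~\cite[Theorem 1.6]{Lab}. Theorem~\ref{ThMain} then follows from Proposition~\ref{PropEves}. \emph{From now on we assume that $\nu\neq0$.}

\section{Epochs and rotations}\label{SecEpochs}

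\subsection{Cutting the flow into epochs}

Choose $\varepsilon>0$ such that $\nu(p_1=\varepsilon)=0$ and $\lambda:=\nu(p_1>\varepsilon)\in(0,\infty)$. A jump of a bridge $b$ at $x$ is \emph{large} if its size exceeds $\varepsilon$. In that case $(b(x-),b(x)]$ is called a \emph{large interval} of $b$.

The statements that remain to be proved depend only on the law of $\rF$, so we may choose a convenient realisation. Let $\nu^\circ$ be the restriction of $\nu$ to $\{p_1<\varepsilon\}$. Take three independent objects:
\begin{itemize}
\item a jointly measurable version $\rF^\circ$ of the flow with characteristics $(c,\nu^\circ)$, which may be trivial;
\item a Poisson process $\ldots<u_j<u_{j+1}<\ldots$ on $\bbR$ with rate $\lambda$, whose points are called \emph{markers};
\item i.i.d.\ bridges $\beta_j$, whose masses have law $\lambda^{-1}\nu(\cdot\cap\{p_1>\varepsilon\})$.
\end{itemize}
If $u_i,\ldots,u_j$ are the markers in $(s,t]$, set
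\[ \rF_{s,t}:=\rF^\circ_{u_j,t}\circ\beta_j\circ\rF^\circ_{u_{j-1},u_j}\circ\cdots\circ\beta_i\circ\rF^\circ_{s,u_i}. \]
If there are none, set $\rF_{s,t}:=\rF^\circ_{s,t}$. This is a flow of bridges. By Lemma~\ref{LemBLG}, its coalescent is that of $\rF^\circ$ interlaced with the coagulations given by the $\beta_j$. So its characteristics are $(c,\nu)$.

Add to the real line a point $u_j-$ just before each marker, with $\rF_{u_j-,u_j}:=\beta_j$. Given the markers, $\rF$ is a chain on this enlarged line. We let $\chi$ be its reference coupling, conditionally on the markers. At real times this is the reference coupling of the flow $\rF$, because \eqref{EqRec} does not involve the markers.

Let $\gamma_j:=u_{j+1}-u_j$. The \emph{grid} consists of the points $u_j-$ and $u_j+q\gamma_j$, for $j\in\bbZ$ and $q\in\bbQ\cap[0,1)$. The \emph{cell} $C_j$ consists of the gap $\gamma_j$ and of the bridges between the grid points of $[u_j-,u_{j+1}-]$, indexed by their relative positions.

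\begin{lemma}\label{LemMarkers}
The marked point process $\{(u_j,C_j)\}$ is a function of $(\rF_{s,t})_{s\leq t\in\bbR}$. Conversely, each $\rF_{s,t}$ is a function of the cells that meet $[s,t]$ and of their positions.
\end{lemma}

\noindent The proof is given in Section~\ref{SecApp}.

For $n\in\bbZ$, consider the locations $U$ of the large jumps of $\beta_{n-1}$, and their ancestors
\begin{equation}\label{EqW}
W:=\rF^{-1}_{u_{n-2},\,u_{n-1}-}(U).
\end{equation}
Let $N_n$ be the number of these locations for which $W$ lies in a large interval of $\beta_{n-2}$. We call $n$ a \emph{cut} if
\[ \gamma_{n-2}<1<\gamma_{n-1}\qquad\text{and}\qquad N_n\geq1. \]
This event depends only on $(C_{n-2},C_{n-1})$. It has positive probability, because the ancestor of an independent uniform point is uniform and independent of $\beta_{n-2}$. The condition on the gaps ensures that two consecutive integers are never both cuts.

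Let $\bbP^0$ be the Palm law of the cuts. It is obtained by taking i.i.d.\ cells with exponential gaps, conditioning on $0$ being a cut, and adding the reference coupling on the grid. List the cuts as $\ldots<n_{-1}<n_0=0<n_1<\ldots$ The $k$-th \emph{epoch} is the time interval $[u_{n_{k-1}}-,u_{n_k}-]$. We attach to it the following variables:
\begin{itemize}
\item $B_k$, the list of its cells, and $|B_k|$, its duration;
\item $G_k$, the bridge from its start to its end;
\item $\omega_k$, the family of the $\chi_s$ at its grid points, both ends included;
\item $X_k$, the value of $\chi$ at its end, so that $\omega_k$ runs from $X_{k-1}$ to $X_k$;
\item $P_k$, its \emph{record}, made of its gaps and of the partitions $\Pi_{s,t}$ between its grid points.
\end{itemize}
The record is a function of $(B_k,\omega_k)$. We write $B:=(B_k)_{k\in\bbZ}$, $B_{>k}:=(B_j)_{j>k}$, and so on. Under $\bbP^0$ the sequence $(B_k,\omega_k)_{k\in\bbZ}$ is stationary.

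Under the original law $\bbP$, number the epochs so that time $0$ falls in epoch $0$, at distance $h$ from its start. By the Palm inversion formula, $((B_k,\omega_k)_k,h)$ has law
\begin{equation}\label{EqPalm}
\frac{\un_{\{0<h<|B_0|\}}}{\bbE^0|B_0|}\;d\bbP^0\,dh .
\end{equation}

Until Subsection~\ref{SubsecMain} we work under $\bbP^0$. Set $Z_k:=(X_k,P_{k+1},P_{k+2},\ldots)$, and let $\eta_k$ be what remains of $X_{k-1}$ after its first $K(G_k)$ terms. We introduce three random probability measures:
\[ H_k:=\Law(Z_k\,|\,B_{>k}),\qquad\mu_k:=\Law(X_k\,|\,B_{>k}),\qquad q_k:=\Law(\eta_k\,|\,B_k). \]
Note that $\mu_k$ is a marginal of $H_k$. By stationarity, all the functions and conditional laws below can be chosen not to depend on $k$.

\begin{lemma}\label{LemEpochs}
\begin{itemize}
\item[(i)] The $B_k$ are i.i.d., and $B_{\leq k}$ is independent of $(B_j,\omega_j)_{j>k}$. In particular $\mu_k=\Law(X_k\,|\,B)$. Given $X_k$, the pair $(B_k,\omega_k)$ is independent of $(B_j,\omega_j)_{j>k}$.
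\item[(ii)] $H_{k-1}$ is a function of $(B_k,H_k)$, and $\mu_{k-1}$ is a function of $(G_k,q_k,\mu_k)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\cN_k$ be the family of the lists $\eta_{s,t}$, where $t$ is the end of epoch $k$ and $s$ runs over its grid points. By \eqref{EqTail}, $\omega_k$ is a function of $(B_k,\cN_k,X_k)$.

Apply (R2) at time $u_0-$, before conditioning on the cut. Since the gaps are independent, the cells of negative index and the lists $\eta_{s,u_0-}$ are together independent of the other cells and of $(\chi_s)_{s\geq u_0-}$. The event that $0$ is a cut, and the earlier cuts, depend only on the cells of negative index. On this event $1$ is not a cut, so the later cuts depend only on the other cells. Using stationarity, we conclude that for every $k$,
\[ (B_{\leq k},\cN_k)\ \text{ is independent of }\ \big(X_k,(B_j,\omega_j)_{j>k}\big). \]
This gives (i). It also shows that, given $B_{\geq k}$, the variables $\cN_k$ and $Z_k$ are independent, with laws $\Law(\cN_k\,|\,B_k)$ and $H_k$. Now $Z_{k-1}$ is a function of $(B_k,\cN_k,Z_k)$, and $X_{k-1}=\rA(G_k,X_k)*\eta_k$. This gives (ii).
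\end{proof}

\subsection{Rotating a family of siblings}

Let $n=n_k$. Each of the $N_n$ points $W$ counted after \eqref{EqW} lies in a large interval $(y,y']$, where it has relative position $(W-y)/(y'-y)$. Let $Y_k\in\bbT$ be the sum of these $N_n$ relative positions, modulo $1$. Since $n_k-2\geq n_{k-1}$, it is a function of $B_k$.

\begin{proposition}\label{PropPad}
The variable $Y_k$ is uniform on $\bbT$ and independent of $(H_{k-1},G_k,q_k)$.
\end{proposition}
\begin{proof}
We rotate the large intervals of one marker, and let each individual carry its whole progeny along. Fix $j\geq0$ and $\theta\in\bbT$. All times below are grid points.

\smallskip\noindent\emph{The transformation.} For $t<u_j$ let $\varphi_t:=\mathrm{Id}$. Let $\varphi_{u_j}$ add $\theta$ modulo $1$ to the relative position inside each large interval of $\beta_j$, and fix all other points. There is a subdivision $0=x_0\leq\ldots\leq x_m=1$ such that $\varphi_{u_j}$ rearranges the intervals $(x_{i-1},x_i]$ by translations. For $t\geq u_j$, let $\varphi_t$ rearrange the intervals
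\[ I_i(t):=\big(\rF_{u_j,t}(x_{i-1}),\rF_{u_j,t}(x_i)\big] \]
in the same order. Each $\varphi_t$ is a bijection of $(0,1]$ that preserves $\ell$ and depends only on the bridges up to time $t$. Keep the gaps unchanged, and define
\[ \rho'_{s,t}:=(\varphi_s)_*\rho_{s,t},\qquad\chi'_s(i):=\varphi_s(\chi_s(i)). \]
We claim that the corresponding distribution functions satisfy
\begin{equation}\label{EqInter}
(\rF'_{s,t})^{-1}\circ\varphi_t=\varphi_s\circ\rF_{s,t}^{-1}\qquad\text{on }(0,1].
\end{equation}
This is trivial if $t<u_j$. If $u_j\leq s$, the graph of $\rF'_{s,t}$ is obtained by cutting the graph of $\rF_{s,t}$ along the rectangles $I_i(s)\times I_i(t)$ and reassembling them in the new order. This gives \eqref{EqInter}. If $s<u_j\leq t$, then $\rF'_{s,t}=\rF_{s,t}$. Moreover $\varphi_t$ only permutes points within the progeny of each large interval of $\beta_j$, and $\rF^{-1}_{s,t}$ is constant on each such progeny. So \eqref{EqInter} holds again.

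By \eqref{EqInter}, $\rF'$ has the cocycle property, and $\pi(\rF'_{s,t},\chi'_t)=\Pi_{s,t}$. For every $i$, the map $\varphi_{u_i-}$ sends the locations of the large jumps of $\beta_i$ to those of $\beta'_i:=\rF'_{u_i-,u_i}$, and $\varphi_{u_i}$ sends the large intervals of $\beta_i$ onto those of $\beta'_i$. So by \eqref{EqInter} the numbers $N_n$, and hence the cuts, are unchanged.

\smallskip\noindent\emph{Invariance of the law.} Fix the gaps, and do not condition on the cut yet. Consider \eqref{EqRec} on a finite set that contains $u_j-$ and $u_j$. Apply $\varphi_{t_i}$ to the pair $(\rho_{t_i,t_{i+1}},V_i)$, and at the last time to the last sequence $V_i$ alone. A deterministic map that preserves $\ell$ preserves the law of such a pair, and $\varphi_{t_i}$ depends only on the preceding pairs. By successive conditioning, the joint law of all the pairs is unchanged. By \eqref{EqInter}, the recursion \eqref{EqRec} with the transformed inputs produces $\chi'$. Hence $(\rF',\chi')$ has the law of $(\rF,\chi)$.

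Since the cuts are unchanged, the transformation preserves $\bbP^0$ and the event $\{n_1-2=j\}$. So it still preserves $\bbP^0$ when applied with the random index $j=n_1-2\geq0$. We do this from now on.

\smallskip\noindent\emph{Conclusion.} The variables $X_0$, $G_1$ and all the records are unchanged, hence so are $Z_0$ and $\eta_1$. The variable $Y_1$ becomes $Y_1+N_{n_1}\theta$. Moreover $B'_{>0}$ is a function of $B_{>0}$, and $B'_1$ is a function of $B_1$.

Let $\psi$ be bounded and measurable, and write $g(B_{>0}):=\bbE^0[\psi(Z_0)\,|\,B_{>0}]$. Since $(Z_0,B'_{>0})$ has the law of $(Z_0,B_{>0})$,
\[ g(B'_{>0})=\bbE^0[\psi(Z_0)\,|\,B'_{>0}]=\bbE^0[g(B_{>0})\,|\,B'_{>0}]. \]
The variables $g(B'_{>0})$ and $g(B_{>0})$ have the same $L^2$ norm, so they are a.s.\ equal. Thus $H_0$ is unchanged. The same argument with $(\eta_1,B_1)$ shows that $q_1$ is unchanged. Therefore, for every $\theta$,
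\[ (Y_1+N_{n_1}\theta,H_0,G_1,q_1)\overset{d}{=}(Y_1,H_0,G_1,q_1). \]
As $N_{n_1}$ is a positive integer, averaging over $\theta\in\bbT$ proves the proposition.
\end{proof}

\section{Unification}\label{SecUnif}

\subsection{Sampling the ranking with an external key}

A \emph{key} is a sequence $(R_k)_{k\in\bbZ}$ of i.i.d.\ uniform variables on $\bbT$. It is \emph{external} if it is independent of $B$. Each $R_k$ provides, through its binary digits, countably many independent uniform variables. To ``draw'' from a kernel means to apply a fixed measurable function to its parameters and to a new one of these variables. All kernels are regular conditional distributions under $\bbP^0$.

Given a sequence $x$, we build a sequence $y=f(x,G_k,\mu_k,R_k)$ one level at a time. Let $y(1)$ be the mean of the first marginal of $\mu_k$. Suppose that $y[n-1]$ has been built. Let $w:=\rA(G_k,y[n-1])$, and let $j\leq n-1$ be its length. Let $m$ be the law under $\mu_k$ of the $n$-th coordinate, given that the preceding ones are $y[n-1]$. Let $m_z$ be the law $m(dv)$ conditioned on $G_k^{-1}(v)=z$. Then proceed as follows.
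\begin{itemize}
\item Draw a \emph{candidate} $v$ from $m$. If $G_k^{-1}(v)$ is a term of $w$, \emph{accept} it and set $y(n):=v$.
\item Otherwise draw $y(n)$ from $m_{x(j+1)}$.
\end{itemize}
The candidate and its acceptance involve $x$ only through $y[n-1]$, and $y[n]$ involves only $x[n]$.

Finally, draw the values at the interior grid points of the epoch from the law of $\omega_k$ given $B_k$, $X_{k-1}=x$ and $X_k=y$. This gives a family $\Phi(x,B_k,\mu_k,R_k)$, indexed like $\omega_k$, that runs from $x$ to $y$.

\begin{lemma}\label{LemStep}
Suppose that $x$ has law $\mu_{k-1}$ given $B$, and that $R_k$ is uniform and independent of $(B,x)$. Then $(B,\Phi(x,B_k,\mu_k,R_k))$ has the law of $(B,\omega_k)$.
\end{lemma}
\begin{proof}
We first check that $X_k(1)$ is a function of $B$; it is the primitive Eve of~\cite{BLG}. Take $k=0$, $s=u_0-$ and $t=u_i-$. Given $C_0,\ldots,C_{i-1}$, the variable $\chi_s(1)$ has law $\rho_{s,t}$. The expected variance of $\rho_{s,t}$ is at most the probability that $1$ and $2$ lie in different blocks of $\Pi_{s,t}$. By (R1) this is at most $(1-\varepsilon^2)^i$. Letting $i\to\infty$ shows that the first marginal of $\mu_k$ is a Dirac mass.

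Now let $n\geq2$, and condition on $B$ and $X_k[n-1]$. Let $\kappa$ be the law $\mu_{k-1}$ conditioned on the first $j$ coordinates being $w$. Let $\kappa_z$ be the same law conditioned further on coordinate $j+1$ being $z$. Let $O$ be the set of $v$ such that $G_k^{-1}(v)$ is a term of $w$. By (R3) at rank $n$, the pair $(X_k(n),X_{k-1})$ has law
\[ \un_O(v)\,m(dv)\,\kappa(dx)+\un_{O^c}(v)\,m(dv)\,\kappa_{G_k^{-1}(v)}(dx). \]
By (R3) at rank $n-1$, the $x$-marginal of this law is $\kappa$. So the $x$-marginal of the second term is $m(O^c)\kappa$. In that term, $x$ depends on $v$ only through $G_k^{-1}(v)$, which equals $x(j+1)$. The law can therefore be written as
\[ \kappa(dx)\Big(\un_O(v)\,m(dv)+m(O^c)\,m_{x(j+1)}(dv)\Big). \]
This is the rule that defines $y(n)$. By induction on $n$, $(B,x,y)$ has the law of $(B,X_{k-1},X_k)$. Lastly, Lemma~\ref{LemEpochs}(i) shows that $\omega_k$ is independent of $B$ given $(B_k,X_{k-1},X_k)$. So the final draw has the right law as well.
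\end{proof}

\begin{lemma}\label{LemPast}
There is a measurable map $\Gamma$ with the following property. If the key is external, then the sequences
\begin{equation}\label{EqGamma}
\tilde X_k:=\Gamma\big((G_{k-i},\mu_{k-i},R_{k-i})_{i\geq0}\big)
\end{equation}
a.s.\ satisfy $\tilde X_k=f(\tilde X_{k-1},G_k,\mu_k,R_k)$, and $\tilde X_k$ has law $\mu_k$ given $B$.
\end{lemma}
\begin{proof}
Start the recursion at time $-l$, from a sequence with law $\mu_{-l}$ given $B$ and the key. By Lemma~\ref{LemStep}, the laws of $(B,(\tilde X_k,R_{k+1})_{k\geq-l})$ are consistent in $l$. They define a stationary two-sided solution of the recursion, with an external key, in which $\tilde X_k$ has law $\mu_k$ given $B$. It remains to show, by induction on $n$, that $\tilde X_k[n]$ is a function of $(G_j,\mu_j,R_j)_{j\leq k}$. By stationarity this function will not depend on $k$.

For $n=1$ this is clear. Assume it for $n-1$. Let $E_k$ be the event that the candidate at level $n$ is accepted at step $k$. By the induction hypothesis, $E_k$ and this candidate are functions of $(G_j,\mu_j,R_j)_{j\leq k}$. The probability of $E_k$ is at least the probability that $1$ and $n$ lie in the same block of $\pi(G_k,X_k)$. This is positive, because $G_k$ has a jump and $X_k$ is an independent uniform sequence. Since $(B_k,R_k)_k$ is i.i.d., hence ergodic, a.s.\ $E_k$ occurs for arbitrarily negative $k$. At such a step, $\tilde X_k(n)$ is the candidate. From that step on, the first $n$ levels are determined by the recursion.
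\end{proof}

\subsection{An internal key}

We now take
\[ R_k:=Y_{k+1}-Y_k\in\bbT. \]
Define $\tilde X_k$ by \eqref{EqGamma}, set $\tilde\omega_k:=\Phi(\tilde X_{k-1},B_k,\mu_k,R_k)$, and let $\tilde P_k$ be the record computed from $(B_k,\tilde\omega_k)$. All these variables are functions of $B$, and their construction commutes with the shift of the index $k$.

\begin{proposition}\label{PropInternal}
For every $k$, a.s.\ $\tilde\omega_k$ runs from $\tilde X_{k-1}$ to $\tilde X_k$. Moreover
\[ (B_k,\tilde\omega_k,\tilde P_{k+1},\tilde P_{k+2},\ldots)\overset{d}{=}(B_k,\omega_k,P_{k+1},P_{k+2},\ldots). \]
\end{proposition}
\begin{proof}
\emph{Step 1: the past of the key.} Let $M_k:=((G_j,q_j)_{j\leq k},B_{>k})$. The epochs are independent. So by Proposition~\ref{PropPad}, the variables $(Y_j)_{j\leq k}$ are i.i.d.\ uniform and independent of $M_k$. The variable $Y_{k+1}$ is a function of $M_k$. Revealing $Y_k,Y_{k-1},\ldots$ in turn, we see that $(R_j)_{j\leq k}$ is i.i.d.\ uniform and independent of $M_k$. Thus $(M_k,(R_j)_{j\leq k})$ has the same law as with an external key.

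By Lemma~\ref{LemEpochs}(ii), the measures $(\mu_j)_{j\leq k}$ are functions of $M_k$. So $\tilde X_{k-1}$ and $\tilde X_k$ are functions of $(M_k,(R_j)_{j\leq k})$. Lemma~\ref{LemPast} then gives $\tilde X_k=f(\tilde X_{k-1},G_k,\mu_k,R_k)$ a.s., which is the first assertion. It also gives
\begin{equation}\label{EqStep1}
(\tilde X_k,B_{>k})\overset{d}{=}(X_k,B_{>k}).
\end{equation}

\smallskip\noindent\emph{Step 2: the next term of the key.} Let $\cA_k:=\sigma(B_{\leq k},H_k)$. By Lemma~\ref{LemEpochs}(ii), this is a filtration. The sequence $\tilde X_{k-1}$ is $\cA_k$-measurable, and $\tilde\omega_k$ is $\cA_{k+1}$-measurable. By Proposition~\ref{PropPad}, $Y_{k+1}$ is independent of $H_k$, and the pair $(Y_{k+1},H_k)$ is independent of $B_{\leq k}$. So $Y_{k+1}$ is independent of $\cA_k$. As $Y_k$ is $\cA_k$-measurable,
\begin{equation}\label{EqFresh}
R_k\text{ is uniform and independent of }\cA_k.
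\end{equation}
Combining this with \eqref{EqStep1} at rank $k-1$ and with Lemma~\ref{LemStep}, we obtain
\begin{equation}\label{EqStep2}
(B_k,H_k,\tilde\omega_k)\overset{d}{=}(B_k,H_k,\omega_k).
\end{equation}

\smallskip\noindent\emph{Step 3: the future records.} For a bounded measurable function $\psi$ of $n$ records, define $\psi^*$ by
\[ \psi^*(H_k,X_k):=\bbE^0[\psi(P_{k+1},\ldots,P_{k+n})\,|\,H_k,X_k]. \]
By the definition of $H_k$, the variable $Z_k$ is independent of $B_{>k}$ given $H_k$. Together with Lemma~\ref{LemEpochs}(i), this yields
\begin{equation}\label{EqStar}
\psi^*(H_k,X_k)=\bbE^0[\psi(P_{k+1},\ldots,P_{k+n})\,|\,B_{\geq k},\omega_k].
\end{equation}
We claim that, for every $k$ and every product $\psi=\psi_1\otimes\cdots\otimes\psi_n$,
\begin{equation}\label{EqStep3}
\bbE^0[\psi(\tilde P_k,\ldots,\tilde P_{k+n-1})\,|\,\cA_k]=\psi^*(H_{k-1},\tilde X_{k-1}).
\end{equation}
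We argue by induction on $n$, the case $n=0$ being trivial. Put $\phi:=\psi_2\otimes\cdots\otimes\psi_n$. Conditioning first on $\cA_{k+1}$, we see that the left side of \eqref{EqStep3} equals
\[ \bbE^0[\psi_1(\tilde P_k)\,\phi^*(H_k,\tilde X_k)\,|\,\cA_k]. \]
The integrand is a function of $(\tilde X_{k-1},B_k,H_k,R_k)$. By \eqref{EqFresh}, its conditional expectation is $\Theta(\tilde X_{k-1},B_k,H_k)$, where $\Theta$ is the integral of this function over $R_k$. For the reference coupling we have
\begin{align*}
\Theta(X_{k-1},B_k,H_k)&=\bbE^0[\psi_1(P_k)\,\phi^*(H_k,X_k)\,|\,X_{k-1},B_k,H_k]\\
&=\bbE^0[\psi(P_k,\ldots,P_{k+n-1})\,|\,X_{k-1},B_k,H_k]\\
&=\psi^*(H_{k-1},X_{k-1}).
\end{align*}
The first line uses Lemma~\ref{LemStep}, and the second uses \eqref{EqStar}. The third uses \eqref{EqStar} at rank $k-1$, and the fact that $H_{k-1}$ is a function of $(B_k,H_k)$. By \eqref{EqStep1}, the identity between the first and last expressions remains true a.s.\ when $X_{k-1}$ is replaced by $\tilde X_{k-1}$. This proves \eqref{EqStep3}.

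To conclude, compare \eqref{EqStep3} at rank $k+1$ with \eqref{EqStar}. The law of $\tilde P_{>k}$ given $(B_k,H_k,\tilde\omega_k)$ and the law of $P_{>k}$ given $(B_k,H_k,\omega_k)$ are described by the same kernel. The proposition follows from \eqref{EqStep2}.
\end{proof}

\subsection{Proof of Theorem \ref{ThMain}}\label{SubsecMain}

We return to the law $\bbP$. By \eqref{EqPalm}, whatever holds $\bbP^0$-a.s.\ for the epochs also holds $\bbP$-a.s. The density in \eqref{EqPalm} depends only on $(h,B_0)$. So Proposition~\ref{PropInternal} gives, under $\bbP$,
\begin{equation}\label{EqFinal}
(h,B_0,\tilde\omega_0,\tilde P_{>0})\overset{d}{=}(h,B_0,\omega_0,P_{>0}).
\end{equation}

The families $\tilde\omega_k$ agree at the cuts, so they define $\tilde\chi_t$ at every grid point $t$. Property (L1) holds within each epoch by Proposition~\ref{PropInternal}, and on the whole grid by transitivity. Let $s$ be a real time. By \eqref{EqComp}, the lists $\rA(\rF_{s,t},\tilde\chi_t)$ extend one another as the grid point $t>s$ decreases to $s$. Define $\tilde\chi_s$ as their union, and set $\tilde\Pi_{s,t}:=\pi(\rF_{s,t},\tilde\chi_t)$.

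By Lemma~\ref{LemMarkers}, each $\tilde\chi_s$ is a function of $\rF$. The construction uses neither the origin of time nor the numbering of the epochs, and the marked point process of the cells is jointly stationary with $\rF$. Hence $(\rF,\tilde\chi)$ is stationary. It remains to check (L1) to (L4).

Consider first the reference coupling. For every $n$, a.s.\ the integers $1,\ldots,n$ lie in distinct blocks of $\Pi_{0,t}$ for all small enough grid points $t>0$. Indeed, this event increases as $t\downarrow0$, and its probability given the markers tends to $1$. So $\chi_0$ is the union of the lists $\rA(\rF_{0,t},\chi_t)$. By Lemma~\ref{LemMarkers}, $\chi_0$ is therefore a function of $(h,B_0,\omega_0)$, and $\tilde\chi_0$ is the same function of $(h,B_0,\tilde\omega_0)$. By \eqref{EqFinal} and stationarity, the following hold a.s.\ for every fixed real $s$:
\begin{itemize}
\item[(a)] the list $\tilde\chi_s$ is infinite;
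\item[(b)] for every $n$, the integers $1,\ldots,n$ lie in distinct blocks of $\tilde\Pi_{s,t}$ for all grid points $t>s$ close enough to $s$.
\end{itemize}

Let $s<t$ be real. By \eqref{EqComp}, $\rA(\rF_{s,t},\tilde\chi_t)$ is the union of the lists $\rA(\rF_{s,t'},\tilde\chi_{t'})$ over the grid points $t'>t$. Each of these is an initial segment of $\tilde\chi_s$. This proves (L1).

Let $0\leq r<t$ be real, and let $r'\in(r,t)$ and $t'>t$ be grid points. By transitivity,
\[ \Coag(\tilde\Pi_{t,t'},\tilde\Pi_{r,t})=\tilde\Pi_{r,t'}=\Coag(\tilde\Pi_{r',t'},\tilde\Pi_{r,r'}). \]
By (b), $\tilde\Pi_{r,t}$ and $\tilde\Pi_{r',t'}$ agree on $\{1,\ldots,n\}$ once $r'$ and $t'$ are close enough to $r$ and $t$. Now $\tilde\Pi_{r',t'}$ is a coagulation of finitely many partitions taken from the records, and the positions of the grid points are determined by $h$ and the gaps. So $\tilde\Pi_{r,t}$ is a function of $(h,\tilde P_0,\tilde P_1,\ldots)$, and $\Pi_{r,t}$ is the same function of $(h,P_0,P_1,\ldots)$. From \eqref{EqFinal} we get
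\[ \big(\tilde\chi_0,(\tilde\Pi_{r,t})_{0\leq r\leq t}\big)\overset{d}{=}\big(\chi_0,(\Pi_{r,t})_{0\leq r\leq t}\big). \]
By (R1) and stationarity, $\tilde\chi$ satisfies (L2) and (L3). Lemma~\ref{LemL4} gives (L4).\qed

\subsection{Proof of Theorem \ref{ThUnique}(ii)}

Suppose that $\rF$ does not admit an infinite sequence of Eves. Then $\nu\neq0$, and by Proposition~\ref{PropEves}, $\chi_0$ is not a function of $\rF$. Split the digits of $Y_k$ into independent uniform variables $Y_k^{(a)}$, $a\in\bbN$. Each of them satisfies Proposition~\ref{PropPad}. So each key $R_k^{(a)}:=Y_{k+1}^{(a)}-Y_k^{(a)}$ yields a stationary pathwise representation $\tilde\chi^{(a)}$.

Fix $a\neq a'$. Steps 1 and 2 of the proof of Proposition~\ref{PropInternal} apply to the pair of keys, with the group $\bbT^2$ in place of $\bbT$. They show that $(B_0,\tilde\omega_0^{(a)},\tilde\omega_0^{(a')})$ has the same law as with two independent external keys. With such keys, Lemmas~\ref{LemStep} and~\ref{LemPast} show that $\tilde\omega_0^{(a)}$ and $\tilde\omega_0^{(a')}$ are conditionally independent copies of $\omega_0$ given $B$. By \eqref{EqPalm} and Lemma~\ref{LemMarkers}, the pair $(\tilde\chi_0^{(a)},\tilde\chi_0^{(a')})$ therefore has the law of two conditionally independent copies of $\chi_0$ given $\rF$. Since $\chi_0$ is not a function of $\rF$, these copies differ with positive probability.\qed

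\section{Appendix}\label{SecApp}

\subsection{Continuity in probability}

Equip the distribution functions on $[0,1]$ with the metric
\[ d(b,b'):=\int_0^1|b-b'|=\int_0^1|b^{-1}-b'^{-1}|. \]
For a bridge $a$ with masses $(p_i)$, put $\sigma(a)^2:=\bbE\sum_ip_i^2$. This is the probability that $1$ and $2$ lie in the same block of $\pi(a,V)$. We have $\bbE(a(y)-y)^2=\sigma(a)^2y(1-y)$ for every $y$.

Let $a,b,a'$ be independent bridges. The variance formula gives $\bbE\,d(a'\circ b\circ a,b\circ a)\leq\sigma(a')$. If $U$ is an independent uniform variable, then $b^{-1}(U)$ is uniform and independent of $a$. Hence $\bbE\,d(b\circ a,b)=\bbE\,d(a,\mathrm{Id})\leq\sigma(a)$. Altogether,
\begin{equation}\label{EqCont}
\bbE\,d(a'\circ b\circ a,b)\leq\sigma(a)+\sigma(a').
\end{equation}
For any flow, $\sigma(\rF_{0,t})^2=O(t)$ as $t\downarrow0$. So every flow is continuous in probability in $(s,t)$, and in particular it has a jointly measurable version.

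\subsection{Proof of Lemma \ref{LemMarkers}}

Let $m\geq3$. Given that $\rF^\circ_{0,\delta}$ has a large jump, the integers $1,\ldots,m$ lie in the same block of $\pi(\rF^\circ_{0,\delta},V)$ with probability at least $\varepsilon^m$. In the coalescent of $\rF^\circ$, a given set of $m$ blocks merges into one at rate $\int\sum_ip_i^m\,\nu^\circ(dp)$. Hence
\[ \limsup_{\delta\downarrow0}\frac1\delta\,\bbP(\rF^\circ_{0,\delta}\text{ has a large jump})\leq\varepsilon^{-2}\int\sum_ip_i^2\Big(\frac{p_i}{\varepsilon}\Big)^{m-2}\nu^\circ(dp). \]
The right side tends to $0$ as $m\to\infty$, by dominated convergence. So this probability is $o(\delta)$.

Divide a bounded time window into dyadic intervals of length $\delta$. With probability tending to $1$, no interval contains two markers, and the bridge across an interval without a marker has no large jump. Across an interval with a single marker $u_j$, the bridge is $a'\circ\beta_j\circ a$, where $a$ and $a'$ are increments of $\rF^\circ$ over durations at most $\delta$. If $(y,y']$ is a large interval of $\beta_j$, this bridge has a jump of size at least $a'(y')-a'(y)$. As $\delta\to0$, this quantity tends to $y'-y>\varepsilon$ in probability. So, with probability tending to $1$, the intervals that contain a marker are exactly those whose bridge has a large jump. The markers are therefore functions of $\rF$.

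Now condition on the markers. Approximate each grid point by dyadic times, from the left for the points $u_j-$ and from the right for the others. By \eqref{EqCont}, the bridges between grid points are limits in probability of bridges between dyadic times. So the cells are functions of $\rF$. Conversely, approximate $s$ and $t$ by grid points of the cells that contain them. By \eqref{EqCont} again, $\rF_{s,t}$ is a limit in probability of compositions of bridges from the cells that meet $[s,t]$.\qed

\end{document}
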